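\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\tb}{\tilde b}

\begin{document}

\title[Asymptotics of the three-phonon operator]{Low temperature asymptotics of the three-phonon collision operator: from collinear collisions to fourth-order angular diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

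\begin{abstract}
We study the quantum Boltzmann equation for the phonons of a Bose condensate, with the Bogoliubov dispersion law, as the reduced temperature $\ep$ tends to zero. At $\ep=0$ collisions are collinear and the energy carried in each direction is conserved. According to the formal theory of Maris, Benin, Gurevich and Laikhtman from the 1970s, for $\ep>0$ these conservation laws are broken by an angular diffusion of fourth order. We prove this prediction near equilibrium. For the linearized operator we obtain a two-sided estimate, uniform in $\ep$, together with the asymptotic relaxation rates and the $T^{-5}$ law for the shear viscosity. For the nonlinear equation we construct global non-radial solutions whose size is small but independent of $\ep$. On the time scale $\ep^{-4}$ they follow a quasilinear fourth-order equation on the sphere, with an error $O(\ep)$ for all time.
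\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $\cL^\ep$ the linearized three-phonon collision operator of a Bose condensate at reduced temperature $\ep$, and by $\cL^0$ its acoustic approximation. This article describes $\cL^\ep$ and the corresponding nonlinear equation as $\ep\to0$. The limit is singular in two respects:
\begin{enumerate}
\item[(1)] For $\ep>0$ only energy and momentum are conserved, whereas the null space of $\cL^0$ has infinite dimension.
\item[(2)] The shear viscosity is finite for $\ep>0$ and infinite for $\ep=0$.
\end{enumerate}
The acoustic approximation therefore cannot explain how the phonon gas becomes isotropic. We justify the equation that governs this process.

\subsection{Three-phonon operator and its linearized version}

\subsubsection{The collision operator}
Let $T$ be the temperature, $c$ the sound speed and $m_0$ the atomic mass. The condensate density is kept fixed. With energy measured in units of $T$ and momentum in units of $T/c$, the Bogoliubov law reads
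\[
\omega(k)=|k|\sqrt{1+\ep^2|k|^2},\qquad k\in\mathbb R^3,\qquad \ep=T/(2m_0c^2).
\]
The occupation number $n(t,k)$ solves
\begin{equation}\label{QB}
\pa_tn=Q^\ep(n),\qquad \int Q^\ep(n)\psi\,dk=\int_{\mathbb R^6}|\mathcal M|^2\,\delta(x_1+x_2-x_3)\,q(n)\,[\psi]\,dk_1dk_2 .
\end{equation}
Here $k_3=k_1+k_2$, $x_i=\omega(k_i)$, $n_i=n(k_i)$, and
\[
[\psi]:=\psi_1+\psi_2-\psi_3,\qquad q(n):=n_3+q_2(n,n),\qquad q_2(n,n):=n_3(n_1+n_2)-n_1n_2 .
\]
We regard $q_2$ as a symmetric bilinear form. The unit of time is proportional to $T^{-5}$. On the transition probability we assume:
\begin{itemize}
\item (A) $|\mathcal M|^2=(2\pi)^{-1}x_1x_2x_3\,m(\ep x_1,\ep x_2)$, where $m\in C^1([0,\infty)^2)$ is symmetric and $m(0,0)=1$. For some $a\in[0,1]$ and $K\ge1$, with $z_3=z_1+z_2$ and $\br z=(1+z^2)^{1/2}$,
\[
K^{-1}\le \br{z_1}^a\br{z_2}^a\br{z_3}^a\,m(z_1,z_2)\le K,\qquad |\nabla m|\le K\br{z_3}^K .
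\]
\end{itemize}
This covers the usual model $|\mathcal M|^2\propto|k_1||k_2||k_3|$, with $a=1/2$, and the exact Bogoliubov amplitude, with $a=1$ (Lemma \ref{vertex}).

\subsubsection{The linearized operator}
Put $N(x)=(e^x-1)^{-1}$ and $M(x)=\sqrt{N(1+N)}=(2\sinh\frac x2)^{-1}$, where $x=\omega(k)$. For $n=N+M^2\phi$, equation \eqref{QB} becomes
\begin{equation}\label{PB}
\pa_t\phi+\cL^\ep\phi=\Gamma^\ep(\phi,\phi),\qquad \phi|_{t=0}=\phi_0,
\end{equation}
where $-M^2\cL^\ep$ and $M^2\Gamma^\ep$ are the linear and quadratic parts of $\phi\mapsto Q^\ep(N+M^2\phi)$. We consider data with the same energy and momentum as $N$:
\begin{equation}\label{cons}
\int (\omega(k),k)\,M^2\phi_0\,dk=0 .
\end{equation}

\subsection{Problems and difficulties}
Maris \cite{Ma} recognized that the low temperature viscosity of superfluid helium is governed by the accumulation of small-angle three-phonon collisions. Benin \cite{Be} treated the effect variationally; see \cite{MMT} for a later application to cold gases. Gurevich and Laikhtman \cite{GL1,GL2} developed a formal theory with two stages. First the phonons in each direction $\sigma\in\Sp$ reach an equilibrium $N(\beta(\sigma)x)$. Then $\beta$ slowly undergoes a \emph{transverse relaxation}, of fourth order in the angles.

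The mathematical results known to us do not reach the second stage. For $\ep=0$, Escobedo and Tran \cite{ET} proved the coercivity of $\cL^0$ modulo its null space, and the convergence of solutions of the linearized equation to a state $|k|g(\sigma)$ in which $g$ is fixed by the data. Escobedo \cite{Es} added the coupling to the condensate. Radial solutions of the nonlinear equation are studied in \cite{AGT} for the acoustic law and in \cite{NT} for the Bogoliubov law. Non-radial three-wave equations are considered in \cite{ST}, in connection with condensation. We address three problems.

\smallskip
{\bf Problem 1:} What replaces the coercivity estimate of \cite{ET} when $\ep>0$?

Collision angles are of size $\ep$, so a random walk argument suggests the rate $\ep^2l^2$ for spherical harmonics of degree $l$. Conservation of momentum cancels this term. One must show that no further cancellation occurs, whatever the dependence on $|k|$, and uniformly in $l$.

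\smallskip
{\bf Problem 2:} What are the asymptotic relaxation rates, and what is the shear viscosity?

The collision frequency vanishes at $k=0$. Hence zero is not isolated in the spectrum of $\cL^0$, and the perturbation theory of isolated eigenvalues does not apply.

\smallskip
{\bf Problem 3:} Does the nonlinear equation obey the theory of transverse relaxation?

In our normalization the candidate equation, in the time $\tau=\ep^4t$, is
\begin{equation}\label{TR}
\pa_\tau\beta^{-4}=8\nu\,\mathrm{div}\,\mathrm{div}\big(\beta^{-14}\,\mathring\nabla^2\beta\big)\quad\text{on }\Sp ,
\end{equation}
where $\mathring\nabla^2$ is the trace-free Hessian and, with $x_3=x_1+x_2$,
\[
\nu:=\frac{135\,I}{128\pi^4},\qquad I:=\int_0^\infty\!\!\int_0^\infty\prod_{i=1}^3x_i^4M(x_i)\,dx_1dx_2 .
\]
The dissipation of the slow modes is of order $\ep^4$, while $\Gamma^\ep$ is of order one on them. A direct energy estimate would thus require data that shrink with $\ep$. Moreover, the loss rate of a phonon of small energy is small only through a cancellation, and at first sight this cancellation costs an angular derivative.

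\subsection{Notations}
We write $A\lesssim A'$ or $A=O(A')$ if $|A|\le CA'$ with $C$ depending only on the function $m$, and $A\sim A'$ if both inequalities hold. From now on $x_3=x_1+x_2$, $p=x_1x_2x_3$, and $\iint$ denotes integration in $(x_1,x_2)\in(0,\infty)^2$. For a function $F$ of $x$ alone, $F_i=F(x_i)$.

\subsubsection{Angular variables}
Let $\Sigma=\{(\sigma,e)\in\Sp\times\Sp:\sigma\cdot e=0\}\simeq SO(3)$. Both $\Sp$ and $\Sigma$ carry their invariant probability measures. Functions on $\Sp$ are viewed as functions on $\Sigma$ that do not depend on $e$. The Casimir operator $\Delta$ of $\Sigma$ acts on them as the spherical Laplacian. We set
\[
|F|_s:=|(1-\Delta)^{s/2}F|_{L^2(\Sigma)},
\]
with inner product $(\cdot,\cdot)_s$. The projection onto spherical harmonics of degree $l$ is $\Pi_l$, and $\Pi^\ep:=\sum_{l\le1/\ep}\Pi_l$.

Since $\dim\Sigma=3$, we have $H^2\subset L^\infty$ and $|FG|_s\lesssim|F|_2|G|_s+|F|_s|G|_2$ for $2\le s\le4$. Expansion in power series gives the following rule. If $F$ is holomorphic in a fixed polydisc centered at $0$ and vanishes to order $j\in\{1,2\}$ at $0$, then for $|g|_2$ small
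\begin{equation}\label{hol}
|F(g)|_s\lesssim(\sup|F|)\,|g|_2^{j-1}|g|_s,\qquad 2\le s\le4 .
\end{equation}

\subsubsection{Function spaces}
Write $k=\kappa(x)\sigma$ with $x=\omega(k)$, and put
\[
\varpi=\kappa^2\kappa',\quad \rho=\varpi M^2,\quad b=x^2\br{\ep x}^{-1-a},\quad \tb=\br x^2\br{\ep x}^{-1-a},\quad \mu=x\,\tb^3e^{-x}.
\]
For $\phi=\phi(x,\sigma)$ define
\[
\br{\phi,\psi}_s=\int_0^\infty\rho\,(\phi,\psi)_s\,dx,\qquad \|\phi\|_s^2=\br{\phi,\phi}_s,\qquad \|\phi\|_{\mu,s}^2=\int_0^\infty\mu\,|\phi|_s^2\,dx .
\]
Thus $4\pi\|\phi\|_0^2=\int M^2\phi^2dk$. The ratio $\mu/\rho$ is comparable to the collision frequency. Let $H$ and $V$ be the spaces with norms $\|\cdot\|_2$ and $\|\cdot\|_2+\|\cdot\|_{\mu,2}$, so that $V\subset H\subset V'$.

\subsubsection{Micro-macro decomposition}
We set
\[
c_\ep=\int_0^\infty\rho x^2dx,\qquad (\se\phi)(\sigma)=c_\ep^{-1}\int_0^\infty\rho\,x\,\phi(x,\sigma)\,dx,\qquad \mathbb P\phi=x\,\se\phi .
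\]
Then $c_\ep\se\phi$ is the excess energy in the direction $\sigma$, and $c_0=4\pi^4/15$.

\subsection{Main results}
We assume (A) throughout, and $0<\ep\le\ep_0$ with $\ep_0$ a small constant depending only on $m$. The first theorem answers Problem 1.

\begin{thm}\label{main1}
Let $W^\ep:=\min\{1,-\ep^2\Delta\}$. If $\|\phi\|_{\mu,0}<\infty$, then
\begin{equation}\label{coer}
\br{\cL^\ep\phi,\phi}_0+\ep^4|\Pi_1\se\phi|_0^2\sim\|\phi-\mathbb P\phi\|_{\mu,0}^2+|W^\ep\se\phi|_0^2 .
\end{equation}
If $\int kM^2\phi\,dk=0$, the second term on the left can be omitted.
\end{thm}

\begin{rmk}
At $\ep=0$, \eqref{coer} reduces to the estimate of \cite{ET}. The last term shows that the conservation laws of $\cL^0$ with $l\ge2$ are broken at the rate $\min\{1,\ep^4l^4\}$.
\end{rmk}

By \eqref{coer} the form of $\cL^\ep$ is closed, so $\cL^\ep$ is a nonnegative self-adjoint operator for $\br{\cdot,\cdot}_0$. The second theorem answers Problem 2.

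\begin{thm}\label{main2}
Let $\gamma$ be a spherical harmonic of degree $l$, with $2\le l\le1/\ep$ and $|\gamma|_0=1$. Let $S=\zeta(x)\gamma(\sigma)$, where $|\zeta(x)-x|\le(\ep l)^2x^3$, and put
\[
\lambda:=\nu\,\ep^4(l-1)l(l+1)(l+2).
\]
Then
\begin{equation}\label{semi}
\sup_{t\ge0}\|e^{-t\cL^\ep}S-e^{-\lambda t}S\|_0\lesssim\ep l,\qquad
\int_0^\infty\br{e^{-t\cL^\ep}S,S}_0\,dt=\frac{c_0}{\lambda}\big(1+O(\ep l)\big).
\end{equation}
In particular, for the shear stress $S_*=k^1\pa\omega/\pa k^2$, the viscosity satisfies
\begin{equation}\label{visc}
\eta^\ep:=\int_0^\infty\br{e^{-t\cL^\ep}S_*,S_*}_0\,dt=\frac{\pi^4}{1350\,\nu\,\ep^4}\big(1+O(\ep)\big).
\end{equation}
\end{thm}

\begin{rmk}
In physical units the rate is proportional to $T^5\lambda$, hence to $T^9$. The viscosity is proportional to $T^{-1}\eta^\ep$, hence asymptotically to $T^{-5}$. A trial function in the variational principle bounds $\eta^\ep$ only from below. The matching upper bound rests on Theorem \ref{main1}.
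\end{rmk}

The third theorem answers Problem 3 for small data.

\begin{thm}\label{main3}
There is $\delta_0>0$, independent of $\ep$, with the following properties. Let $\phi_0$ satisfy \eqref{cons} and $\|\phi_0\|_2\le\delta\le\delta_0$.
\begin{enumerate}
\item{\bf (Global well-posedness)} Problem \eqref{PB} has a unique solution $\phi\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$, and $\sup_t\|\phi(t)\|_2\lesssim\delta$. If $n=N+M^2\phi$ is nonnegative at $t=0$, it remains so.

\item{\bf (The limit equation)} Let $|\bar g_0|_2\le\delta$ and $\Pi_0\bar g_0=\Pi_1\bar g_0=0$. Then \eqref{TR} has a solution $\beta=(1+4\bar g)^{-1/4}$ with $\bar g(0)=\bar g_0$, unique in a small ball of $C_b([0,\infty);H^2)\cap L^2(0,\infty;H^4)$. For some $c>0$ it satisfies $|\bar g(\tau)|_0\le\delta e^{-c\tau}$.

\item{\bf (Global asymptotic formula)} With $\bar g$ and $\beta$ as in (2),
\begin{multline}\label{asym}
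\sup_{\tau\ge0}\big|\se\phi(\ep^{-4}\tau)-\bar g(\tau)\big|_0^2
+\int_0^\infty\Big\|\frac{n(\ep^{-4}\tau)-N(\beta(\tau)x)}{M^2}\Big\|_{\mu,2}^2d\tau\\
\lesssim|\se\phi_0-\bar g_0|_0^2+\ep^2\delta^2 .
\end{multline}
For $\bar g_0=(1-\Pi_1)\se\phi_0$ the right-hand side is $O(\ep^2\delta^2)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The data need not be well prepared, and no regularity in $|k|$ is required. By \eqref{asym}, the angular distribution of energy is asymptotically frozen for $t\ll\ep^{-4}$, while $|\se\phi(t)|_0\lesssim\delta(e^{-c\ep^4t}+\ep)$. Hence $\ep^{-4}$ is the exact time scale of isotropization.
\end{rmk}

\begin{rmk}
The formal picture belongs to \cite{Ma,Be,GL1,GL2}; our contribution is its proof. We do not treat large data, nonzero total momentum, spatial dependence or four-phonon processes.
\end{rmk}

\subsection{Ideas and novelties}

\subsubsection{Proof of Theorems \ref{main1} and \ref{main2}}
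We measure coercivity by a function of $\Delta$ that saturates at $l\sim1/\ep$, and we treat $\ep l\ge\eta$ and $\ep l\le\eta$ separately. This technique is used by He and Zhou \cite{HZ} for the Boltzmann operator with a small angular cutoff. In the first range we use a uniform version of the Hilbert--Schmidt argument of \cite{ET}. In the second we pair $[\phi]$ with a trace-free Hessian. This removes every term that does not depend on the orientation of the collision plane, so that no choice of radial profile can cancel the fourth-order term.

\subsubsection{Proof of Theorem \ref{main3}}
There are three ingredients.

\noindent$\bullet$ We decompose around a local equilibrium, as Liu, Yang and Yu \cite{LYY} do for the Boltzmann equation. Ours is built from the modes $l\le1/\ep$ only. We subtract just its nonlinear part, so that the energy estimate involves the fixed operator $\cL^\ep$.

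\noindent$\bullet$ For phonons of small energy we use that circular means on $\Sp$ are $\frac12$-H\"older in the radius, in operator norm. This is a scale-invariant form of an estimate of Lafforgue \cite{La}. It gives exactly the missing factor $x^{1/2}$, with no loss of derivative.

\noindent$\bullet$ We identify the limit by the classical method of perturbed test functions. The orthogonality described above makes it unnecessary to invert the operator linearized at a local equilibrium.

\subsection{Plan of the article}
Section 2 contains the proof of Theorem \ref{main1} and the bounds for $\Gamma^\ep$. Section 3 deals with Theorem \ref{main2} and Section 4 with Theorem \ref{main3}. Auxiliary lemmas are collected in the appendix.

\section{Bounds of the linearized operator and the nonlinear term}

\subsection{Reduction of the collision integral}
The function $\kappa$ is increasing and strictly concave, with $\kappa(0)=0$. So for all $x_1,x_2>0$ the numbers $\kappa_1,\kappa_2,\kappa_3$ are the sides of a triangle. Let $\theta_i$, $i=1,2$, be the angle between $k_i$ and $k_3$.

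Let $X$ generate the geodesic flow $(\sigma,e)\mapsto(\sigma\cos\theta+e\sin\theta,\,e\cos\theta-\sigma\sin\theta)$ on $\Sigma$. It is skew-adjoint, commutes with $\Delta$, and satisfies $|XF|_s\le|F|_{s+1}$. Resonant triads are parametrized by $(x_1,x_2,\sigma,e)$, with
\[
\phi_1=e^{\theta_1X}\phi(x_1),\qquad\phi_2=e^{-\theta_2X}\phi(x_2),\qquad\phi_3=\phi(x_3).
\]
In particular $|\phi_i|_s=|\phi(x_i)|_s$. For $\gamma$ on $\Sp$, the mean of $e^{\pm\theta X}\gamma$ over $e$ is the circular mean $\cA_\theta\gamma=\sum_lP_l(\cos\theta)\Pi_l\gamma$, where $P_l$ is the Legendre polynomial. Taking the mean over $e$ commutes with $\Delta$.

We have $dk_1dk_2=8\pi^2\kappa_1\kappa_2\kappa_3\,d\kappa_1d\kappa_2d\kappa_3\,d\Sigma$ and $\kappa\kappa'=x(1+4\ep^2x^2)^{-1/2}$. Therefore \eqref{QB} reads, for $s=0$ or $2$,
\begin{equation}\label{weak}
\br{\pa_t\phi,\psi}_s=\iint B\,(q(n),[\psi])_s,\qquad B:=p^2m\prod_{i=1}^3(1+4\ep^2x_i^2)^{-1/2}\sim b_1b_2b_3 .
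\end{equation}
The identities
\begin{equation}\label{NM}
M_1M_2M_3=M_1^2(N_2-N_3)=M_2^2(N_1-N_3)=M_3^2(1+N_1+N_2)
\end{equation}
give $q(N+M^2\phi)=-M_1M_2M_3[\phi]+q_2(M^2\phi,M^2\phi)$. With $w:=BM_1M_2M_3$, we obtain
\[
\br{\cL^\ep\phi,\psi}_s=\cD_s(\phi,\psi):=\iint w\,([\phi],[\psi])_s .
\]
We abbreviate $\cD_s(\phi)=\cD_s(\phi,\phi)$.

Next we record some bounds on the weights. Directly from the definitions,
\begin{gather}
0\le x-\kappa\le\ep^2x^3,\qquad|\varpi-x^2|\lesssim\ep^2x^4,\qquad|B-p^2|\lesssim\ep p^2\br{x_3}^{K+1},\label{approx}\\
e^{-x}\lesssim\rho\lesssim\br x^2e^{-x},\qquad bM^2\sim\tb e^{-x},\qquad w\sim\prod_{i=1}^3\frac{x_i}{\br{x_i}}\tb_ie^{-x_i/2}.\label{wts}
\end{gather}
In particular $c_\ep=c_0+O(\ep^2)$. The function $\tb$ is nondecreasing, with $1\le\tb\le\br x^2$, $\tb(2x)\le4\tb(x)$ and $\tb(x+y)\le2\tb(x)\br y^2$. It follows that
\begin{equation}\label{marg}
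\begin{gathered}
\mu_*(x):=2\int_0^\infty w(x,y)\,dy+\int_0^xw(y,x-y)\,dy\sim\mu(x),\\
\int_0^\infty w(x,y)e^{y/2}dy\lesssim\mu(x).
\end{gathered}
\end{equation}
For the lower bound, restrict the first integral to $y\in[1,2]$ if $x\le1$, and the second to $y\in[x/4,x/2]$ if $x\ge1$. Hence $\cD_s(\phi)\lesssim\|\phi\|_{\mu,s}^2$. Finally, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mom}
\int_0^\infty\rho\,xe^{x/4}|\phi|_s\,dx\lesssim\min\{\|\phi\|_s,\|\phi\|_{\mu,s}\}.
\end{equation}

For $\gamma$ on $\Sp$ define
\[
Y\gamma:=X^2\gamma-\tfrac12\Delta\gamma=\mathring\nabla^2\gamma(e,e),\qquad\chi_\gamma:=x\gamma+\tfrac14\ep^2x^3\Delta\gamma .
\]
The mean of $Y\gamma$ over $e$ is zero, and that of $Y\gamma\,Y\gamma'$ is $\frac14\mathring\nabla^2\gamma:\mathring\nabla^2\gamma'$. Together with Bochner's formula this yields
\begin{equation}\label{Y}
(F,Y\gamma)_0=0\ \text{ if $F$ does not depend on $e$},\qquad|Y\gamma|_0^2=\tfrac18(\Delta(\Delta+2)\gamma,\gamma)_0 .
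\end{equation}

\begin{lem}\label{taylor}
For $\gamma$ on $\Sp$ and $s\in\mathbb R$,
\begin{align}
|[x\gamma]|_s&\lesssim\ep^2p\,|\gamma|_{s+2},\label{T1}\\
\big|[x\gamma]-\tfrac32\ep^2pX^2\gamma\big|_s+\big|[\chi_\gamma]-\tfrac32\ep^2p\,Y\gamma\big|_s&\lesssim\ep^3p\,x_3|\gamma|_{s+3}.\label{T2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{ang} in Lemma \ref{angles},
\[
|x_1\theta_1-x_2\theta_2|+|x_1\theta_1^2+x_2\theta_2^2-3\ep^2p|\lesssim\ep^2p\min\{1,\ep x_3\},\qquad x_1\theta_1^3+x_2\theta_2^3\lesssim\ep^3px_3 .
\]
Now $[x\gamma]=x_1(e^{\theta_1X}-1)\gamma+x_2(e^{-\theta_2X}-1)\gamma$. Taylor's formula with remainder of order two gives \eqref{T1}. With remainder of order three it bounds the first term in \eqref{T2}.

For the second term, note that $x_1^3+x_2^3-x_3^3=-3p$ and $x_1^3\theta_1+x_2^3\theta_2\lesssim\ep px_3$. Hence $|[x^3\Delta\gamma]+3p\Delta\gamma|_s\lesssim\ep px_3|\gamma|_{s+3}$, and the claim follows.
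\end{proof}

\subsection{Lower bound of the linearized operator}
By the formula for $\cA_\theta$, all the forms in \eqref{coer} are diagonal in an orthonormal basis of real spherical harmonics. In this subsection we therefore take $\phi=\varphi(x)\gamma(\sigma)$, with $\gamma$ of degree $l$ and $|\gamma|_0=1$. Then
\begin{multline}\label{Dl}
\cD_0(\phi)=\int_0^\infty\mu_*\varphi^2dx+2\iint w\Big(P_l(\cos(\theta_1+\theta_2))\varphi_1\varphi_2\\
-P_l(\cos\theta_1)\varphi_1\varphi_3-P_l(\cos\theta_2)\varphi_2\varphi_3\Big).
\end{multline}

\begin{prop}\label{cpt}
(i) If $\se\phi=0$, then $\cD_0(\phi)\gtrsim\|\phi\|_{\mu,0}^2$.

(ii) For each $\eta>0$ there are $C_\eta,\ep_\eta>0$ such that $\|\phi\|_{\mu,0}^2\le C_\eta\cD_0(\phi)$ whenever $\ep\le\ep_\eta$ and $\ep l\ge\eta$.
\end{prop}

\begin{proof}
Suppose that one of the statements fails. Then there is a sequence of triples $(\ep,l,\varphi)$ along which
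\[
\ep\to0,\qquad\sqrt3\,\ep l\to\xi\in[0,\infty],\qquad\int\mu_*\varphi^2dx=1,\qquad\cD_0(\phi)\to0,
\]
and for which $\se\phi=0$ if $\xi=0$. We may assume that $f:=\mu_*^{1/2}\varphi$ converges weakly in $L^2(0,\infty)$ to some $f^0$.

{\it Step 1: Passage to the limit.} By \eqref{Dl}, $\cD_0(\phi)=1+\int T(x,y)f(x)f(y)\,dxdy$. The kernel $T$ is a sum of three terms, each bounded by $2w/\sqrt{\mu_*(x_i)\mu_*(x_j)}$ with $(x_i,x_j)=(x,y)$. The remaining energy is at least $|x-y|$. So \eqref{wts} and \eqref{marg} give
\[
|T(x,y)|\lesssim\br x^{-1/2}\br y^{-1/2}e^{-|x-y|/4}\in L^2(dxdy).
\]
The weights $w,\mu_*$ converge pointwise to their values $w^0,\mu_*^0$ at $\ep=0$. By \eqref{ang}, $\theta_i\to0$, $l\theta_1\to\xi x_2$ and $l\theta_2\to\xi x_1$. By Lemma \ref{leg}, the three Legendre factors tend to $J_0(\xi x_3)$, $J_0(\xi x_2)$ and $J_0(\xi x_1)$, where $J_0(\infty):=0$. Thus $T$ converges in $L^2$ to a kernel $T^0$, and
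\[
1+\int T^0(x,y)f^0(x)f^0(y)\,dxdy=0 .
\]
In particular $f^0\ne0$ and $\xi<\infty$.

{\it Step 2: The limit form.} Put $\varphi^0=f^0/\sqrt{\mu_*^0}$. Since $|f^0|_{L^2}\le1$ and $J_0(z)=\frac1\pi\int_0^\pi e^{iz\cos u}du$, we obtain
\[
\iint w^0\int_0^\pi\big|\varphi^0_1e^{i\xi x_2\cos u}+\varphi^0_2e^{-i\xi x_1\cos u}-\varphi^0_3\big|^2du\le0 .
\]
If $\xi>0$, the three functions of $u$ are linearly independent, so $\varphi^0=0$.

If $\xi=0$, then $\varphi^0$ is a locally integrable solution of $\varphi^0_1+\varphi^0_2=\varphi^0_3$ almost everywhere, so it is a multiple of $x$. The constraint $\int\rho x\varphi\,dx=0$ passes to the limit, because $\rho x\mu_*^{-1/2}$ converges in $L^2$ by domination. Again $\varphi^0=0$. In both cases we contradict Step 1.
\end{proof}

Write $\phi=(Ax+r(x))\gamma$, with $A\in\mathbb R$ and $\int\rho xr\,dx=0$.

\begin{lem}\label{pair}
If $l\ge2$, then
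\[
\Big|([\phi],Y\gamma)_0-\tfrac32\ep^2pA|Y\gamma|_0^2\Big|\lesssim\ep l^3x_3\big((\ep l)^2p|A|+|r_1|+|r_2|\big).
\]
\end{lem}

\begin{proof}
By \eqref{Y}, $|Y\gamma|_0\sim l^2$ and $(X^2\gamma,Y\gamma)_0=|Y\gamma|_0^2$. The contribution of $Ax\gamma$ is then given by \eqref{T2}. The function $[r\gamma]$ differs from $(r_1+r_2-r_3)\gamma$ by $O(\ep lx_3(|r_1|+|r_2|))$ in $L^2(\Sigma)$. The latter function does not depend on $e$, so it is orthogonal to $Y\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $W=\min\{1,\ep^2l(l+1)\}$. By \eqref{T1} and \eqref{marg}, $\cD_0(x\gamma)\lesssim W^2$. By Proposition \ref{cpt}(i), $\cD_0(r\gamma)\sim\|r\|_{\mu,0}^2$. This proves the upper bound in \eqref{coer}, and also
\begin{equation}\label{rbound}
\|r\|_{\mu,0}^2\lesssim\cD_0(\phi)+W^2A^2 .
\end{equation}
The cases $l=0,1$ follow. For $l\ge2$ it remains to show that $W^2A^2\lesssim\cD_0(\phi)$.

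Let $\ep l\le\eta\le1$. Divide the estimate of Lemma \ref{pair} by $l^2$, square it, and integrate over $(x_1,x_2)\in[1,2]^2$. With \eqref{rbound} this gives
\[
W^2A^2\lesssim\cD_0(\phi)+\eta^2\big(W^2A^2+\|r\|_{\mu,0}^2\big)\lesssim\cD_0(\phi)+\eta^2W^2A^2 .
\]
Fix $\eta$ so small that the last term is absorbed. For $\ep l\ge\eta$, Proposition \ref{cpt}(ii) and \eqref{mom} give $A^2\lesssim\|\phi\|_{\mu,0}^2\lesssim\cD_0(\phi)$. This proves \eqref{coer}.

Finally, let $\phi$ be any function with zero momentum. Then $c_\ep\Pi_1\se\phi=\int\rho(x-\kappa)\Pi_1\phi\,dx$. By \eqref{approx} and \eqref{mom},
\begin{equation}\label{l1}
|\Pi_1\se\phi|_0\lesssim\ep^2\min\{\|\Pi_1\phi\|_0,\|\Pi_1\phi\|_{\mu,0}\}.
\end{equation}
So $\ep^4|\Pi_1\se\phi|_0^2$ is at most $C\ep^4$ times the right-hand side of \eqref{coer}, and it can be absorbed.
\end{proof}

Since all terms are diagonal in $l$, \eqref{coer} also holds with the index $0$ replaced by $2$.

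\subsection{Upper bound of the nonlinear term}

\begin{prop}\label{tri}
Let $u=M^2\phi$ and $u'=M^2\phi'$, with $\phi,\phi',\psi\in V$. Then
\begin{equation}\label{tri1}
\Big|\iint B\,(q_2(u,u),[\psi])_2\Big|\lesssim\|\phi\|_2\|\phi\|_{\mu,2}\|\psi\|_{\mu,2}.
\end{equation}
Moreover, for $i\ne j$,
\begin{equation}\label{tri2}
\iint Bp\br{x_3}|u_i|_2|u'_j|_2\lesssim\min\{\|\phi\|_2,\|\phi\|_{\mu,2}\}\min\{\|\phi'\|_2,\|\phi'\|_{\mu,2}\}.
\end{equation}
\end{prop}

\begin{proof}
Put $\hat\phi(x)=e^{-x/2}|\phi(x)|_2$ and $\Phi=x^{1/2}\tb^{3/2}\hat\phi$, and define $\hat\psi,\Psi$ in the same way. By \eqref{wts},
\[
|\hat\phi|_{L^2}\lesssim\|\phi\|_2,\qquad|\Phi|_{L^2}=\|\phi\|_{\mu,2},\qquad b\,|u|_2\sim\tb e^{-x/2}\hat\phi .
\]
Any two of $x_1,x_2,x_3$ may serve as integration variables, and $x_3\le x_i+x_j$ for $i\ne j$. The left-hand side of \eqref{tri2} is therefore bounded by a constant times the product of $\int x^{1/2}e^{-x/4}\hat\phi\,dx$ and the same integral for $\phi'$. This proves \eqref{tri2}.

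In \eqref{tri1} we may assume $x_1\le x_2$ by symmetry, so that $x_2\le x_3\le2x_2$. We must bound the terms $B(u_iu_j,\psi_k)_2$ with $i<j$. If $i'$ is the index different from $i$ and $j$, then
\begin{equation}\label{basic}
B|u_iu_j|_2|\psi_k|_2\lesssim\min\{1,x_{i'}\}^2\,\tb_2^3\,e^{(x_k-x_i-x_j)/2}\,\hat\phi_i\hat\phi_j\hat\psi_k .
\end{equation}

{\it Case 1: $i=1$ and $k\ne1$.} The exponential is at most $1$, and $\min\{1,x_{i'}\}^2x_2^{-1}\lesssim\br{x_1}^{-1}$. So the right-hand side of \eqref{basic} is $O(\br{x_1}^{-1}\hat\phi_1\Phi_j\Psi_k)$. Apply the Cauchy--Schwarz inequality in $x_2$ and then in $x_1$.

{\it Case 2: $(i,j)=(2,3)$, or $i=k=1$ and $x_1\ge1$.} The exponential is at most $e^{-x_3/4}$, and the right-hand side of \eqref{basic} is $O(e^{-x_3/8}\hat\phi_i\Phi_j\Psi_k)$. One of the indices $i,j,k$ occurs exactly once. Freeze that variable, apply the Cauchy--Schwarz inequality in the other one, and use $e^{-x_3/8}$ for the last integration.

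{\it Case 3: $i=k=1$ and $x_1\le1$.} The two terms converge absolutely, since $\hat\psi\in L^2$. Their sum is $B(u_1(u_3-u_2),\psi_1)_2$. Apply $e^{-\theta_1X}$ to both entries and take the mean over $e$. The contribution becomes $\int_0^1(u(x)Z(x),\psi(x))_2\,dx$, where
\[
Z(x)=\int_{2x}^\infty B(x,y-x)\cA_{\vartheta_-}u(y)\,dy-\int_x^\infty B(x,y)\cA_{\vartheta_+}u(y)\,dy ,
\]
with $\vartheta_-=\theta_1(x,y-x)$ and $\vartheta_+=(\theta_1+\theta_2)(x,y)$.

For $y\ge x$ we have $B(x,y)\lesssim x^2y^4$. For $y\ge2x$, assumption (A) gives
\[
|B(x,y)-B(x,y-x)|\lesssim x^3y^3\br y^{K+1},
\]
while \eqref{angdiff} and \eqref{holder} give
\[
|(\cA_{\vartheta_-}-\cA_{\vartheta_+})u(y)|_2\lesssim(x/y)^{1/2}\br y\,|u(y)|_2 .
\]
On $[x,2x]$ we use $1\lesssim(x/y)^{1/2}$. Altogether,
\[
|Z(x)|_2\lesssim x^{5/2}\int_0^\infty y^{7/2}\br y^{K+1}|u(y)|_2\,dy\lesssim x^{5/2}|\Phi|_{L^2}.
\]
Since $|u(x)|_2\lesssim x^{-2}\hat\phi(x)$ on $(0,1)$, the contribution is at most $C|\Phi|_{L^2}\int_0^1\hat\phi\,\Psi\,dx$. This completes the proof.
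\end{proof}

\section{Longtime behavior of the semi-group and the viscosity}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\xi=\ep l\le1$ and $\chi=\chi_\gamma$. Then $\lambda\sim\xi^4$, and $\chi$ is itself an admissible choice of $S$. We work in the invariant subspace of functions $\phi=(Ax+r(x))\gamma$, where $\int\rho xr\,dx=0$. There Theorem \ref{main1} gives
\begin{equation}\label{Ar}
\xi^2|A|+\|r\|_{\mu,0}\lesssim\cD_0(\phi)^{1/2}.
\end{equation}

{\it Step 1: An approximate eigenfunction.} By \eqref{approx}, $\iint wp^2=I+O(\ep)$. By \eqref{Y} and the definition of $\nu$, we have $\frac94\ep^4I|Y\gamma|_0^2=c_0\lambda$. We replace $[\chi]$ by $\frac32\ep^2pY\gamma$ using \eqref{T2}, and then apply Lemma \ref{pair} and \eqref{Ar}. This yields
\[
\cD_0(\chi)^{1/2}=(c_0\lambda)^{1/2}+O(\xi^3),\qquad\cD_0(\chi,\phi)=c_0\lambda A+O(\xi^3)\cD_0(\phi)^{1/2}.
\]
By \eqref{mom}, $\br{S,\phi}_0=c_0A+O(\xi^2)(|A|+\|r\|_{\mu,0})$. Using \eqref{Ar} once more, we find
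\begin{equation}\label{quasi}
|\cD_0(\chi,\phi)-\lambda\br{S,\phi}_0|\lesssim\xi^3\cD_0(\phi)^{1/2}.
\end{equation}

{\it Step 2: The semi-group.} Let $z=e^{-t\cL^\ep}\chi-e^{-\lambda t}\chi$. By \eqref{quasi} with $S=\chi$,
\[
\frac12\frac d{dt}\|z\|_0^2+\cD_0(z)=e^{-\lambda t}\big(\lambda\br{\chi,z}_0-\cD_0(\chi,z)\big)\le\cD_0(z)+C\xi^6e^{-2\lambda t}.
\]
Hence $\|z\|_0^2\lesssim\xi^6/\lambda\sim\xi^2$. Since $\|S-\chi\|_0\lesssim\xi^2$, the first estimate in \eqref{semi} follows.

{\it Step 3: The time integral.} By the spectral theorem, the integral in \eqref{semi} equals $G^2$, where $G=\sup\{\br{S,\phi}_0:\cD_0(\phi)=1\}$. By \eqref{quasi},
\[
\lambda G=\cD_0(\chi)^{1/2}+O(\xi^3)=(c_0\lambda)^{1/2}(1+O(\xi)).
\]
This is the second estimate in \eqref{semi}.

Finally, $S_*=\zeta(x)\sigma^1\sigma^2$ with $\zeta=x(1+2\ep^2\kappa^2)/(1+\ep^2\kappa^2)$. Here $|\zeta-x|\le\ep^2x^3$, $l=2$, $\lambda=24\nu\ep^4$ and $|\sigma^1\sigma^2|_0^2=1/15$. This gives \eqref{visc}.
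\end{proof}

\section{Nonlinear equation in the perturbation framework}

\subsection{Decomposition around a local equilibrium}
Fix $\alpha=1/20$. The function $E_\ep(\beta)=\int_0^\infty\varpi xN(\beta x)\,dx$ is holomorphic for $|\beta-1|<1/2$, and $E_\ep'(1)=-c_\ep$. By \eqref{approx} it equals $\frac{\pi^4}{15}\beta^{-4}+O(\ep^2)$ on this disc. Hence, on a disc centered at $z=0$ and independent of $\ep$, the equation
\[
E_\ep(\cB_\ep(z))=E_\ep(1)+c_\ep z
\]
defines a holomorphic function $\cB_\ep$ with
\[
|\cB_\ep-1|\le\alpha/2,\qquad\cB_\ep(z)=1-z+O(|z|^2),\qquad\cB_\ep(z)=(1+4z)^{-1/4}+O(\ep^2).
\]
Define $R$ by $N(\cB_\ep(z)x)=N+M^2(xz+R(x,z))$. Then $R$ vanishes to second order at $z=0$, and
\begin{equation}\label{R}
|R(x,z)|\lesssim xe^{\alpha x},\qquad\int_0^\infty\rho\,xR(x,z)\,dx=0 .
\end{equation}
The bound follows from $N'=-M^2$ and from $|M(\beta x)|\lesssim M(x)e^{\alpha x/2}$ for $|\beta-1|\le\alpha$. The identity is the definition of $\cB_\ep$.

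Let $\phi\in V$ have zero energy and momentum, with $\|\phi\|_2$ small. We set
\[
g=\Pi^\ep\se\phi,\qquad\beta^\ep=\cB_\ep(g),\qquad\bar n=N(\beta^\ep x),\qquad v=n-\bar n=M^2r,
\]
and introduce the modified unknown and the dissipation
\[
h:=\phi-R(x,g)=xg+r,\qquad\sd:=\|r\|_{\mu,2}+\ep^2|g|_4 .
\]
By \eqref{hol} and \eqref{R}, we have $\se h=\se\phi$ and $|g|_2+\|r\|_2\sim\|h\|_2\sim\|\phi\|_2$. Moreover $\Pi_0g=0$, and \eqref{l1} gives
\begin{equation}\label{g1}
|\Pi_1g|_0\lesssim\ep^2(|g|_2+\|r\|_{\mu,2})\lesssim\sd .
\end{equation}
Note that $r=h-\mathbb Ph+x(1-\Pi^\ep)\se h$. So Theorem \ref{main1} and \eqref{g1} give $\sd^2\lesssim\cD_2(h)+\ep^4\sd^2$. The opposite bound follows from \eqref{T1}. Thus
\begin{equation}\label{Dd}
\cD_2(h)\sim\sd^2 .
\end{equation}

\begin{lem}\label{flux}
We have $q(n)=M_1M_2M_3(\cJ-[h])+q_2(v,v)$, where
\begin{equation}\label{J}
\iint w|\cJ|_2^2\lesssim|g|_2^2\,\sd^2 .
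\end{equation}
Moreover,
\begin{equation}\label{qmom}
\iint Bp\br{x_3}|q(n)|_2\lesssim\sd .
\end{equation}
\end{lem}

\begin{proof}
Let $\bar u=\bar n-N$. Expanding $q(\bar n+v)$ gives the identity with $\cJ=\cJ'+\cJ''$, where
\[
\cJ'=\frac{q(\bar n)}{M_1M_2M_3}+[xg],\qquad\cJ''=\frac{2q_2(\bar u,v)}{M_1M_2M_3}.
\]

\underline{Estimate of $\cJ'$.} Since $N=Me^{-x/2}$ and $1+N=Me^{x/2}$,
\begin{equation}\label{qbar}
\begin{gathered}
q(\bar n)=M_1M_2M_3\,\cK(\beta^\ep_1,\beta^\ep_2,\beta^\ep_3)\,[x\beta^\ep],\\
\cK(\beta_1,\beta_2,\beta_3):=\frac{\sinh y}{y}\prod_{i=1}^3\frac{M(\beta_ix_i)}{M(x_i)},\qquad 2y=x_1\beta_1+x_2\beta_2-x_3\beta_3 .
\end{gathered}
\end{equation}
On the polydisc $|\beta_i-1|<\alpha$, the function $\cK$ is holomorphic and $O(e^{2\alpha x_3})$, and $\cK(1,1,1)=1$. Since $[x]=0$,
\[
\cJ'=(\cK-1)[x(\beta^\ep-1)]+[x(\beta^\ep-1+g)].
\]
By \eqref{hol} and \eqref{T1}, $|\cJ'|_2\lesssim pe^{2\alpha x_3}|g|_2\,\ep^2|g|_4$. This is sufficient, by \eqref{wts}.

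\underline{Estimate of $\cJ''$.} By \eqref{NM},
\[
\cJ''=r_1\frac{\bar u_3-\bar u_2}{N_2-N_3}+r_2\frac{\bar u_3-\bar u_1}{N_1-N_3}+r_3\frac{\bar u_1+\bar u_2}{1+N_1+N_2}.
\]
Since $\ep|g|_3\lesssim|g|_2$, the rule \eqref{hol} gives
\[
|\bar u(x)|_2+\ep|\bar u(x)|_3\lesssim|g|_2Ne^{\alpha x},\qquad|\pa_x\bar u(x)|_2\lesssim|g|_2M^2e^{\alpha x}.
\]
Together with $\theta_2\lesssim\ep x_1$, this implies
\begin{align*}
|\bar u_3-\bar u_2|_2&\lesssim|g|_2\Big(\int_{x_2}^{x_3}M^2e^{\alpha x}dx+\min\{1,x_1\}N_2e^{\alpha x_2}\Big)\\
&\lesssim|g|_2e^{\alpha x_2}(N_2-N_3).
\end{align*}
In the last step we used that $\int_{x_2}^{x_3}M^2dx=N_2-N_3$, and that $M^2e^x$ and $Ne^x$ are decreasing. The same estimate holds with the indices $1$ and $2$ exchanged. Also $Ne^{\alpha x}\lesssim1+N$. Hence
\[
|\cJ''|_2\lesssim|g|_2\big(e^{\alpha x_2}|r_1|_2+e^{\alpha x_1}|r_2|_2+|r_3|_2\big),
\]
and \eqref{J} follows from \eqref{marg}.

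Finally, \eqref{qmom} follows from the Cauchy--Schwarz inequality, \eqref{Dd}, \eqref{J} and \eqref{tri2}.
\end{proof}

\subsection{Global well-posedness}

\begin{prop}\label{apriori}
There is $\delta_1>0$, independent of $\ep$, with the following property. If $\phi\in C([0,t_0];H)\cap L^2(0,t_0;V)$ solves \eqref{PB}, satisfies \eqref{cons}, and $\sup_t\|\phi\|_2\le\delta_1$, then
\begin{equation}\label{energy}
\sup_{t\le t_0}\|\phi(t)\|_2^2+\int_0^{t_0}\sd^2\,dt\lesssim\|\phi_0\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{tri1}, $\pa_t\phi\in L^2(0,t_0;V')$. Energy and momentum are conserved, because $[x]=0$ and $[\kappa\sigma]=0$. The function $g$ takes values in a finite-dimensional space, and $\pa_tg\in L^2(0,t_0)$. Hence $h\in L^2(0,t_0;V)$ and $\pa_th\in L^2(0,t_0;V')$. By \eqref{weak} and Lemma \ref{flux},
\begin{multline}\label{id}
\frac12\frac d{dt}\|h\|_2^2+\cD_2(h)=\iint w(\cJ,[h])_2+\iint B(q_2(v,v),[r]+[xg])_2\\
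-\br{\pa_zR(x,g)\,\pa_tg,h}_2 .
\end{multline}

The first term on the right is $O(|g|_2\sd^2)$, by \eqref{J} and \eqref{Dd}. The second is $O(\|r\|_2\sd^2)$: use \eqref{tri1} for $[r]$, and \eqref{T1} with \eqref{tri2} for $[xg]$.

For the third term, test \eqref{weak} with $\psi=x\gamma$, where $\gamma=\Pi^\ep\gamma$. By \eqref{T1}, $|[x\gamma]|_2\lesssim p|\gamma|_2$, so \eqref{qmom} gives $|\pa_tg|_2\lesssim\sd$. By \eqref{R}, $\int\rho x\,\pa_zR\,dx=0$, so we may replace $h$ by $r$ in this term. Since $|\pa_zR(x,g)|_2\lesssim|g|_2xe^{\alpha x}$, it is $O(|g|_2\sd^2)$ by \eqref{mom}.

The right-hand side of \eqref{id} is thus $O(\delta_1\sd^2)$. For $\delta_1$ small, \eqref{Dd} gives $\frac d{dt}\|h\|_2^2+c\,\sd^2\le0$ with $c>0$. Integration in time proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (Part I: Global well-posedness)]
By Theorem \ref{main1}, $\cD_2(\phi)+\|\phi\|_2^2\sim\|\phi\|_V^2$. We apply Lions' theorem for coercive forms on a time interval of length at most $1$. For $f\in L^2V'$ it gives a unique solution of $\pa_t\phi+\cL^\ep\phi=f$ in $\mathcal X:=CH\cap L^2V$, and
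\[
\|\phi\|_{\mathcal X}\lesssim\|\phi_0\|_2+\|f\|_{L^2V'} .
\]
By \eqref{tri1} and polarization, $\Gamma^\ep$ is a bounded bilinear map from $\mathcal X\times\mathcal X$ to $L^2V'$. All constants are independent of $\ep$ and of the interval. For small data, the contraction principle gives a solution on $[0,1]$ with $\|\phi\|_{\mathcal X}\lesssim\|\phi_0\|_2$.

If $\delta_0$ is small, Proposition \ref{apriori} allows us to repeat this construction indefinitely, and \eqref{energy} holds with $t_0=\infty$. Suppose that another solution agrees with $\phi$ at some time. On a short interval after that time both lie in a small ball of $\mathcal X$, so they coincide there. This proves uniqueness. Nonnegativity is proved in Lemma \ref{pos}.
\end{proof}

\subsection{The limit equation}
Put $\cF(g):=-\cB_0(g)^{-14}\,Y\cB_0(g)$, where $\cB_0(z)=(1+4z)^{-1/4}$. For $\beta=\cB_0(\bar g)$, equation \eqref{TR} is equivalent to
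\begin{equation}\label{TRw}
(\pa_\tau\bar g,\gamma)_0+8\nu(\cF(\bar g),Y\gamma)_0=0\quad\text{for all }\gamma\in H^2(\Sp).
\end{equation}
Let $\cF_2(g)=\cF(g)-Yg$. For $g,g'$ small in $H^2$, the power series and the product estimates give
\begin{align}
|\cF_2(g)-\cF_2(g')|_0&\lesssim(|g|_2+|g'|_2)|g-g'|_2,\label{F0}\\
|\cF_2(g)-\cF_2(g')|_2&\lesssim(|g|_2+|g'|_2)|g-g'|_4+(|g|_4+|g'|_4)|g-g'|_2 .\label{F2}
\end{align}

\begin{proof}[Proof of Theorem \ref{main3} (Part II: The limit equation)]
By \eqref{Y}, equation \eqref{TRw} reads
\[
\pa_\tau\bar g+\nu\Delta(\Delta+2)\bar g=-8\nu Y^*\cF_2(\bar g).
\]
The adjoint $Y^*$ maps $H^2(\Sigma)$ boundedly into the modes $l\ge2$ of $L^2(\Sp)$. On these modes $\Delta(\Delta+2)\sim(1-\Delta)^2$. So the solution of the linear equation with source $f$ is bounded in $C_bH^2\cap L^2H^4$ by $C(|\bar g_0|_2+\|f\|_{L^2L^2})$, on the whole half-line.

By \eqref{F2}, the contraction principle applies in a small ball and yields a solution of norm $O(\delta)$. Taking $\gamma=\bar g$ in \eqref{TRw} and using \eqref{F0} gives the exponential decay.
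\end{proof}

\subsection{Asymptotic formula for the limit}
We now regard all quantities as functions of $\tau=\ep^4t$. By \eqref{energy},
\begin{equation}\label{dtau}
\int_0^\infty\sd^2\,d\tau\lesssim\ep^4\delta^2 .
\end{equation}
Define the corrected energy density
\[
\tilde g:=g+\frac{\ep^2}{4c_\ep}\Delta\Pi^\ep\int_0^\infty\rho x^3\phi\,dx .
\]
Then $\br{\phi,\chi_\gamma}_0=c_\ep(\tilde g,\gamma)_0$ whenever $\gamma=\Pi^\ep\gamma$. Moreover,
\begin{equation}\label{gt}
|\tilde g-g|_0\lesssim\ep^2\delta,\qquad|\tilde g-g|_2\lesssim\min\{\delta,\sd\}.
\end{equation}
Indeed, $\ep^2\Delta\Pi^\ep$ is bounded on $H^2$ uniformly in $\ep$. For the bound by $\sd$, write $\phi=r+(xg+R(x,g))$ and estimate the second part in $H^4$ by \eqref{hol}.

\begin{lem}\label{consist}
For $\gamma=\Pi^\ep\gamma$,
\[
\big|(\pa_\tau\tilde g,\gamma)_0+8\nu(\cF(g),Y\gamma)_0\big|\lesssim(\ep^{-1}\sd+\ep^{-2}\sd^2)|\gamma|_2 .
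\]
\end{lem}

\begin{proof}
Test \eqref{weak} with $\chi_\gamma$, for $s=0$. Using \eqref{T2} with $s=-1$, together with \eqref{qmom}, we get
\begin{equation}\label{c1}
c_\ep\ep^4(\pa_\tau\tilde g,\gamma)_0=\tfrac32\ep^2\iint Bp\,(q(n),Y\gamma)_0+O(\ep^3\sd|\gamma|_2).
\end{equation}
We split $q(n)=q(\bar n)+\ell+q_2(v,v)$, where $\ell=v_3+2q_2(\bar n,v)$.

\underline{The quadratic term.} By \eqref{tri2}, $\iint Bp|q_2(v,v)|_0\lesssim\sd^2$.

\underline{The linear term.} Let $\ell^0$ be obtained from $\ell$ by setting $\theta_1=\theta_2=0$. It does not depend on $e$, so $(\ell^0,Y\gamma)_0=0$. Since $\theta_i\lesssim\ep x_3$,
\[
|\ell-\ell^0|_0\lesssim\ep x_3\sum_{i\ne j}|v_i|_2|\bar n_j|_2 .
\]
As $\|M^{-2}\bar n\|_V\lesssim1$, estimate \eqref{tri2} gives $\iint Bp|(\ell,Y\gamma)_0|\lesssim\ep\,\sd|\gamma|_2$.

\underline{The equilibrium term.} We use \eqref{qbar}. By Cauchy's estimate for $\cK$ and by \eqref{T1},
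\[
|\cK(\beta^\ep_1,\beta^\ep_2,\beta^\ep_3)-\cK(\beta^\ep,\beta^\ep,\beta^\ep)|_0\lesssim\ep x_3e^{2\alpha x_3},\qquad|[x\beta^\ep]|_{L^\infty}\lesssim p\,\sd .
\]
By \eqref{T2}, $|[x\beta^\ep]-\frac32\ep^2pX^2\beta^\ep|_0\lesssim\ep px_3\sd$. Also $M_1M_2M_3\cK(\beta,\beta,\beta)=\prod_iM(\beta x_i)$, and $\iint p^4\prod_iM(\beta x_i)=I\beta^{-14}$ by scaling. Using \eqref{approx} to replace $B$ by $p^2$, we conclude that
\[
\Big|\iint Bp\,q(\bar n)-\tfrac32\ep^2I(\beta^\ep)^{-14}X^2\beta^\ep\Big|_0\lesssim\ep\,\sd .
\]

We insert the three estimates in \eqref{c1}. By \eqref{Y}, $X^2\beta^\ep$ may be replaced by $Y\beta^\ep$. Hence
\[
(\pa_\tau\tilde g,\gamma)_0=\frac{9I}{4c_\ep}\big((\beta^\ep)^{-14}Y\beta^\ep,Y\gamma\big)_0+O\big((\ep^{-1}\sd+\ep^{-2}\sd^2)|\gamma|_2\big).
\]
By \eqref{hol}, replacing $c_\ep$ and $\cB_\ep$ by $c_0$ and $\cB_0$ costs $O(\ep^2|g|_2|\gamma|_2)$, which is $O(\sd|\gamma|_2)$. Since $9I/(4c_0)=8\nu$, the lemma follows.
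\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (Part III: Asymptotic formula)]
Let $\gamma=\tilde g-\Pi^\ep\bar g$. By \eqref{gt},
\begin{equation}\label{gam}
|\gamma|_2\lesssim\delta,\qquad|g-\bar g-\gamma|_2\lesssim\sd+\ep^2|\bar g|_4,\qquad|\se\phi-\bar g-\gamma|_0\lesssim\ep^2\delta .
\end{equation}
We have $\Pi_0\gamma=0$, and $|\Pi_1\gamma|_0\lesssim\sd$ by \eqref{g1} and \eqref{gt}. So \eqref{Y} gives $|\gamma|_2\lesssim|Y\gamma|_0+\sd$. By \eqref{F0} and \eqref{gam},
\[
(\cF(g)-\cF(\bar g),Y\gamma)_0\ge|Y\gamma|_0^2-C\big(\delta|\gamma|_2+\sd+\ep^2|\bar g|_4\big)|\gamma|_2 .
\]
Subtract \eqref{TRw} from the relation in Lemma \ref{consist} and apply Young's inequality. For $\delta_0$ small we obtain
\[
\frac d{d\tau}|\gamma|_0^2+c|\gamma|_2^2\le C\big(\ep^{-2}\sd^2+\ep^4|\bar g|_4^2\big).
\]
By \eqref{dtau} and Part II, the right-hand side has integral $O(\ep^2\delta^2)$. With \eqref{gam} this gives
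\[
\sup_{\tau\ge0}|\se\phi-\bar g|_0^2+\int_0^\infty|g-\bar g|_2^2\,d\tau\lesssim|\se\phi_0-\bar g_0|_0^2+\ep^2\delta^2 .
\]

Next, the function $M^{-2}(N(\cB_\ep(z)x)-N(\cB_0(z)x))$ vanishes at $z=0$ and is $O(\ep^2xe^{\alpha x})$. Expanding in power series, we find
\[
\|M^{-2}(n-N(\beta x))\|_{\mu,2}\lesssim\|r\|_{\mu,2}+\ep^2|g|_2+|g-\bar g|_2\lesssim\sd+|g-\bar g|_2 .
\]
This proves \eqref{asym}.

Finally, $\bar g_0=(1-\Pi_1)\se\phi_0$ is admissible, because $|\se\phi_0|_2\le c_\ep^{-1/2}\delta\le\delta$. For this choice \eqref{l1} gives $|\se\phi_0-\bar g_0|_0\lesssim\ep^2\delta$.
\end{proof}

\section{Appendix}

\begin{lem}\label{angles}
We have $\theta_1+\theta_2\le\pi/2$, and for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{ang}
|\theta_i-\sqrt3\,\ep x_j|\lesssim\ep x_j\min\{1,\ep x_3\}^2 .
\end{equation}
If $x\le1$ and $y\ge2x$, the angles $\vartheta_-=\theta_1(x,y-x)$ and $\vartheta_+=(\theta_1+\theta_2)(x,y)$ satisfy
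\begin{equation}\label{angdiff}
|\cos\vartheta_--\cos\vartheta_+|\lesssim\frac{x\br y}{y}\,(1-\cos\vartheta_+).
\end{equation}
\end{lem}

\begin{proof}
The even function $U=\kappa^2$ satisfies $U(0)=0$ and $U''=2(1+4\ep^2x^2)^{-3/2}$. By convexity $\kappa_3^2\ge\kappa_1^2+\kappa_2^2$, that is, $\theta_1+\theta_2\le\pi/2$.

Let $d=\kappa_1+\kappa_2-\kappa_3$. The law of cosines gives
\begin{equation}\label{cos}
4\sin^2\frac{\theta_1}2=\frac{d\,(2\kappa_2-d)}{\kappa_1\kappa_3},\qquad4\sin^2\frac{\theta_1+\theta_2}2=\frac{d\,(\kappa_1+\kappa_2+\kappa_3)}{\kappa_1\kappa_2}.
\end{equation}
Regard $\omega$ as a function of $r=|k|$. The resonance condition is then
\[
\int_{\kappa_3}^{\kappa_1+\kappa_2}\omega'(r)\,dr=\int_0^{\kappa_1}\!\!\int_0^{\kappa_2}\omega''(r+r')\,dr'dr,
\]
where $\omega'=(1+2\ep^2r^2)\br{\ep r}^{-1}$ and $\omega''=\ep^2r(3+2\ep^2r^2)\br{\ep r}^{-3}$. Consequently
\begin{equation}\label{defect}
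\ep^2\kappa_1\kappa_2\kappa_3\br{\ep\kappa_3}^{-2}\lesssim d\le3\ep^2\kappa_1\kappa_2\kappa_3 ,
\end{equation}
and $d=\frac32\ep^2p\,(1+O(\ep^2x_3^2))$ when $\ep x_3$ is small. By \eqref{cos} we always have $\theta_1\lesssim\ep x_2$, and $\theta_1=\sqrt3\,\ep x_2(1+O(\ep^2x_3^2))$ when $\ep x_3$ is small. By symmetry this proves \eqref{ang}.

The second formula in \eqref{cos} and the lower bound in \eqref{defect} give $1-\cos\vartheta_+\gtrsim\min\{1,\ep y\}^2$. On the other hand,
\begin{align*}
2\kappa(x)\kappa(y)(\cos\vartheta_--\cos\vartheta_+)&=2U(x)+2U(y)-U(y+x)-U(y-x)\\
&=\int_{-x}^x(x-|z|)\big(U''(z)-U''(y+z)\big)dz,
\end{align*}
which is $O(x^2\min\{1,\ep y\}^2)$. Since $\kappa(x)\sim x$ and $\kappa(y)\gtrsim y/\br y$, we obtain \eqref{angdiff}.
\end{proof}

\begin{lem}\label{leg}
If $\theta\to0$ and $l\theta\to z\in[0,\infty]$, then $P_l(\cos\theta)\to J_0(z)$. For all $l$ and all $z,z'\in[0,1)$,
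\begin{equation}\label{holder}
|P_l(z)-P_l(z')|\lesssim\Big(\frac{|z-z'|}{1-z}\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We use two classical facts \cite[Theorems 8.1.1 and 7.32.2]{Sz}. First, $P_l(\cos(z/l))\to J_0(z)$ locally uniformly as $l\to\infty$. Second, for $l\ge1$, $z\in[0,1)$ and $\Lambda=l\sqrt{1-z}$,
\[
|P_l(z)|\lesssim\Lambda^{-1/2},\qquad|P_l'(z)|=\tfrac{l+1}2|P_{l-1}^{(1,1)}(z)|\lesssim\frac{\Lambda^{1/2}}{1-z}.
\]
These facts and the bound $0\le1-P_l(\cos\theta)\le l^2\theta^2$ give the first assertion.

Since $|P_l|\le1$, it suffices to prove \eqref{holder} when $|z-z'|\le(1-z)/2$. The left-hand side is then both $O(\Lambda^{-1/2})$ and $O(\Lambda^{1/2}|z-z'|/(1-z))$. Take the geometric mean of the two bounds.
\end{proof}

\begin{lem}\label{pos}
The solution constructed in Section 4.2 satisfies $n\ge0$ if $n(0)\ge0$.
\end{lem}

\begin{proof}
Let $\Theta=1+x^2$ and $n^-=\max\{-n,0\}$. For each $j$, the integral $\int b\br x^j|n(x)|_{L^\infty}dx$ is bounded in time. Hence $\pa_tn$ is bounded in $L^1(\Theta\,dk)$, and we may test the equation with $\psi=-\Theta\,\mathrm 1_{n<0}$.

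The linear part of $q(n)[\psi]$ is at most $n_3^-[\Theta]=n_3^-(1-2x_1x_2)$. A quadratic term $\pm n_in_j\psi_k$ with $k\in\{i,j\}$ contains the factor $n_k^-$. The other quadratic terms equal $-n_in_j\Theta_k\mathrm 1_{n_k<0}$, which is at most $\Theta_3(n_i^-|n_j|+|n_i|n_j^-)$. With $f(x)=|n^-(x)|_{L^1(\Sp)}$, we obtain
\begin{align*}
\frac d{dt}\int\varpi\Theta f\,dx&\le\iint B\Big((1-2x_1x_2)f_3+C\Theta_3\sum_{i\ne j}f_i\,|n(x_j)|_{L^\infty}\Big)\\
&\le\int b\,\tb^2\big(C\br x^2-c\,x^3\mathrm 1_{x\ge1}\big)f\,dx\le C'\int\varpi\Theta f\,dx .
\end{align*}
Gr\"onwall's inequality gives $f=0$.
\end{proof}

\begin{lem}\label{vertex}
Let $\varsigma(z)=2z/(1+\sqrt{1+4z^2})$, $z_i=\ep x_i$ and $\varsigma_i=\varsigma(z_i)$. After normalization, the Bogoliubov transition probability
\[
|\mathcal M|^2\propto\frac{(3\varsigma_1\varsigma_2\varsigma_3+\varsigma_1+\varsigma_2-\varsigma_3)^2}{\varsigma_1\varsigma_2\varsigma_3}
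\]
satisfies (A) with $a=1$.
\end{lem}

\begin{proof}
Here
\[
m=\frac{\varsigma_1\varsigma_2\varsigma_3}{z_1z_2z_3}\Big(\frac12+\frac\Xi6\Big)^2,\qquad\Xi:=\frac{\varsigma_1+\varsigma_2-\varsigma_3}{\varsigma_1\varsigma_2\varsigma_3},
\]
and $\varsigma(z)/z\sim\br z^{-1}$. The function $\varsigma$ is odd and smooth, with bounded derivatives, and $\varsigma'''(0)=-6$. By oddness,
\[
\varsigma_1+\varsigma_2-\varsigma_3=-\tfrac12z_1z_2z_3\int_{[-\frac12,\frac12]^3}\varsigma'''(t_1z_1+t_2z_2+t_3z_3)\,dt .
\]
So $\Xi$ is smooth, its gradient grows at most polynomially, and $\Xi(0,0)=3$. Concavity of $\varsigma$ on $[0,\infty)$ gives $\Xi\ge0$. If $z_1\le z_2$ and $z_3\ge1$, then $\Xi\le(\varsigma_2\varsigma_3)^{-1}\lesssim1$. Thus $\Xi$ is bounded, and (A) follows.
\end{proof}

\end{document}
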